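# Lifting the leaves: a short reduction from tree metrics to ultrametrics for minimum disagreements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kipouridis (ESA 2023) proved that a $\rho$-approximation for $L_0$ Fitting Ultrametrics yields a $6\rho$-approximation for $L_0$ Fitting Tree Metrics. We give a self-contained proof in three short steps, with factor $3\rho+3\le 6\rho$. The algorithm adds an offset to each element, fits an ultrametric, and moves each leaf up the resulting tree by its offset. It uses no intermediate optimization problem, and its output is a tree by construction. A small optional change improves the factor to $3\rho$. This gives a 15-approximation for tree metrics, where the earlier reduction gives 30.

## 1. Introduction

### The problems

Let $V$ be a set of $n\ge 2$ elements. A *distance matrix* $D$ assigns a nonnegative number to each unordered pair of distinct elements, and we put $D(u,u)=0$. It need not satisfy the triangle inequality. We write $\|D-D'\|_0$ for the number of pairs on which $D$ and $D'$ differ.

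A *tree metric* is obtained by placing the elements at nodes of a tree with nonnegative edge lengths and taking path lengths. As in [8], a node may hold several elements or none. We may also place an element inside an edge, by subdividing that edge.

An *ultrametric* is the special case in which the tree is rooted and all elements are at the same depth. We discard branches that hold no elements, and we measure *height* upward from the elements. In the tree of an ultrametric $U$, the upward paths from $u$ and $v$ meet at height $U(u,v)/2$. If $U$ is given as a matrix, its tree is the usual dendrogram, computable in polynomial time: the points at height $t$ are the classes of the equivalence relation $U(u,v)\le 2t$.

Given $D$, the problem *$L_0$ Fitting Tree Metrics* asks for a tree metric $T$ minimizing $\|T-D\|_0$. The problem *$L_0$ Fitting Ultrametrics* asks the same for ultrametrics.

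### Previous results

Agarwala, Bafna, Farach, Paterson and Thorup [1] reduced tree fitting under the $L_p$ norms, $p\ge1$, to a constrained ultrametric problem, losing a factor 3. Cohen-Addad, Das, Kipouridis, Parotsidis and Thorup [4] showed how to remove the constraints by "squeezing" distances into their allowed ranges.

For $L_0$, Cohen-Addad, Fan, Lee and de Mesmay [5] gave a constant-factor approximation for ultrametrics. The main theorem of Kipouridis [8] turns any $\rho$-approximation for ultrametrics into a $6\rho$-approximation for tree metrics. Charikar and Gao [3] obtained $\rho=5$, and hence a 30-approximation for tree metrics. Carmel, Das, Kipouridis and Pipis [2] adapted the reduction to data streams, using random roots.

To my knowledge, [8] has both the simplest proof and the best factor previously known for this reduction. I have not been able to consult the paper [6] on constrained variants, and I make no comparison with it.

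### What is new

**Theorem 1.** *For every $\rho\ge1$, a $\rho$-approximation for $L_0$ Fitting Ultrametrics yields a $(3\rho+3)$-approximation, and hence a $6\rho$-approximation, for $L_0$ Fitting Tree Metrics. The reduction is deterministic, runs in polynomial time, and makes $n$ black-box calls on $n$-element instances.*

**Theorem 2.** *The same holds with factor $3\rho$.*

The main contribution is the proof of Theorem 1 in Section 2. The proof in [8] is a chain of three reductions:

$$\text{trees}\ \to\ \text{restricted trees}\ \to\ \text{constrained ultrametrics}\ \to\ \text{ultrametrics}.$$

Its middle step is a two-way correspondence that rests on two quoted results about centroid quasimetrics. Its last step squeezes both the input and the output, bounds the cost of doing so, and proves that squeezing preserves ultrametrics.

Our proof needs neither intermediate problem, no correspondence and no squeezing. The reason is that *every* ultrametric becomes a tree metric when its leaves are moved upward, whether or not it satisfies any constraints. This motion may distort some distances, but only on pairs that the analysis already counts as lost.

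Three ingredients are borrowed, and everything we need about them is proved below.

- The matrix $D_a$ is the classical Farris transform (see [7]). Applying it at every root comes from [1].
- The choice of root and the count in Step 1 come from [8].
- Moving elements along root paths appears in [1, 8], where it modifies the optimal tree in the analysis. We apply it to the output of the black box.

## 2. Proof of Theorem 1

### The algorithm

Let $M=1+\max_{u,v}D(u,v)$. For each $a\in V$, do the following.

- **Shift.** Put $h(u)=M-D(a,u)$, so that $0<h(u)\le M$. For $u\neq v$, put
$$D_a(u,v)=D(u,v)+h(u)+h(v).$$
- **Fit.** Run the $\rho$-approximation on $D_a$, obtaining an ultrametric $U_a$.
- **Lift.** Take the tree of $U_a$, and add an edge of length $M$ above its root to make room. Move every element $u$ upward by distance $h(u)$. Call the resulting tree metric $T_a$.

Return the $T_a$ that minimizes $\|T_a-D\|_0$.

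### The analysis

Let $T$ be an optimal tree metric. Call the $k=\|T-D\|_0$ pairs on which it differs from $D$ *errors*.

**Step 1: for some $a$, all but $3k$ pairs are clean.**
Choose an element $a$ lying in the fewest errors, say $d$ of them, so that $d\le 2k/n$. Call $u$ *good* if $T(a,u)=D(a,u)$, and *bad* otherwise. Thus $a$ is good, and exactly $d$ elements are bad. Call a pair *clean* if it is not an error and both its elements are good. At most $k+d(n-1)\le 3k$ pairs are not clean.

**Step 2: $U_a$ differs from $D_a$ on at most $3\rho k$ pairs.**
Root the tree of $T$ at the node holding $a$. Move each good $u$ to the end of a new edge of length $h(u)$ attached at its current node. Move each bad $u$ to the end of a new edge of length $M$ attached at the root. All elements are now at depth $M$, so we have an ultrametric $W$. For a clean pair,
$$W(u,v)=T(u,v)+h(u)+h(v)=D_a(u,v).$$
Hence $\|U_a-D_a\|_0\le\rho\,\|W-D_a\|_0\le3\rho k$.

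**Step 3: if $\{u,v\}$ is clean and $U_a(u,v)=D_a(u,v)$, then $T_a(u,v)=D(u,v)$.**
Since the pair is clean, the triangle inequality in $T$ gives
$$D(u,v)=T(u,v)\ge|T(a,u)-T(a,v)|=|h(u)-h(v)|.$$
Adding $h(u)+h(v)$ and halving, we obtain
$$D_a(u,v)/2\ \ge\ \max\{h(u),h(v)\}.\tag{1}$$
The left side equals $U_a(u,v)/2$, the height at which the upward paths from $u$ and $v$ meet. So neither element passes the meeting point when it is lifted, and
$$T_a(u,v)=U_a(u,v)-h(u)-h(v)=D(u,v).\tag{2}$$

By Step 3, every pair on which $T_a$ differs from $D$ was counted in Step 1 or Step 2. Therefore
$$\|T_a-D\|_0\le 3k+3\rho k\le6\rho k.\qquad\blacksquare$$

This proves the main theorem of [8] in full. The rest of the paper improves the constant.

## 3. Proof of Theorem 2

The additive 3 in Theorem 1 pays for pairs that the black box fits correctly but the lift then spoils. Such pairs violate (1), which the algorithm can test. We change their entries so that no ultrametric can fit many of them without making many other mistakes.

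Assume $n\ge3$, since otherwise $D$ is itself a tree metric.

**The change.** For each $a$, call a pair *short* if it violates (1). Let $K$ be the largest entry of $D_a$. Form $D'_a$ from $D_a$ by giving the short pairs the distinct values $K+1,K+2,\dots$, in any order. Obtain $U_a$ by running the black box on $D'_a$. Then lift and choose the best tree as before.

Take $T,k,a,d$ and $W$ as in Section 2. Let $e=\|U_a-D'_a\|_0$, and let $j$ be the number of short pairs on which $U_a$ agrees with $D'_a$. The derivation of (2) used only (1) and the equality $U_a(u,v)=D_a(u,v)$. It therefore applies to every non-short pair on which $U_a$ agrees with $D'_a$. Hence
$$\|T_a-D\|_0\le e+j.\tag{3}$$

**Bounding $e$.** Clean pairs are not short by (1), and $W$ agrees with $D_a$ on them. Both statements also hold for every pair containing $a$, because $W(a,u)=2M=D_a(a,u)$ and $h\le M$.

So $W$ can differ from $D'_a$ only on pairs that avoid $a$ and are not clean. Among the pairs avoiding $a$, exactly $k-d$ are errors, and at most $d(n-2)$ contain a bad element. Using $d\le 2k/n$, we get
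$$e\ \le\ \rho\,\bigl(k+d(n-3)\bigr)\ \le\ 3\rho k\,\frac{n-2}{n}.\tag{4}$$

**Bounding $j$.** Let $c$ be the number of classes of the equivalence relation $U_a(u,v)\le K$. The part of the tree of $U_a$ at height at least $K/2$, if nonempty, has one leaf for each class. It thus has at most $c-1$ branching nodes, so $U_a$ takes at most $c-1$ distinct values above $K$. Since the short pairs have distinct values above $K$, it follows that $j\le c-1$.

Every element is at distance more than $K$ from at least $c-1\ge j$ others. So at least $nj/2$ pairs have $U_a(u,v)>K$. Each of them is either one of the $e$ disagreements with $D'_a$ or one of the $j$ correctly fitted short pairs. Thus $nj/2\le e+j$, which rearranges to
$$e+j\ \le\ \frac{n}{n-2}\,e.\tag{5}$$

Combining (3), (5) and (4) gives $\|T_a-D\|_0\le3\rho k$. $\blacksquare$

## 4. Consequences

**Randomized black boxes.** The element $a$ used in the analysis does not depend on the random choices of the black box. For every outcome, the cost of $T_a$ is at most $3k+\|U_a-D_a\|_0$ in Section 2, and at most $ne/(n-2)$ in Section 3. So if the factor $\rho$ holds in expectation, or with probability at least $p$, then both theorems hold in the same sense.

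Charikar and Gao [3] give a randomized polynomial-time algorithm that, on a matrix with positive off-diagonal entries, returns an ultrametric whose expected number of disagreements is at most 5 times the optimum. Since $h>0$, both our input $D'_a$ and the comparison ultrametric $W$ have positive off-diagonal entries. Theorem 2 therefore gives the following.

**Corollary 3.** *$L_0$ Fitting Tree Metrics has a randomized polynomial-time algorithm with expected approximation factor 15.*

**One call suffices in expectation.** In Section 3, the choice of $a$ was used only in the last inequality of (4). Hence, for any $a$ lying in $d_a$ errors, the expected cost of $T_a$ is at most
$$\frac{\rho n}{n-2}\bigl(k+d_a(n-3)\bigr).$$
The average of $d_a$ over $a\in V$ is $2k/n$. A single uniformly random root thus gives expected cost at most $3\rho k$.

## References

[1] R. Agarwala, V. Bafna, M. Farach, M. Paterson, M. Thorup. On the approximability of numerical taxonomy (fitting distances by tree metrics). *SIAM J. Comput.* 28(3):1073–1085, 1999.

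[2] A. Carmel, D. Das, E. Kipouridis, E. Pipis. Fitting tree metrics and ultrametrics in data streams. *ICALP 2025*. arXiv:2504.17776.

[3] M. Charikar, R. Gao. Improved approximations for ultrametric violation distance. *SODA 2024*. arXiv:2311.04533.

[4] V. Cohen-Addad, D. Das, E. Kipouridis, N. Parotsidis, M. Thorup. Fitting distances by tree metrics minimizing the total error within a constant factor. *FOCS 2021*. arXiv:2110.02807.

[5] V. Cohen-Addad, C. Fan, E. Lee, A. de Mesmay. Fitting metrics and ultrametrics with minimum disagreements. *FOCS 2022*.

[6] D. Das, E. Kipouridis, J. Spoerhase. Tree violation distance under constraints. SIAM, 2026.

[7] A. Dress, K. T. Huber, V. Moulton. Some uses of the Farris transform in mathematics and phylogenetics: a review. *Ann. Comb.* 11:1–37, 2007.

[8] E. Kipouridis. Fitting tree metrics with minimum disagreements. *ESA 2023*, LIPIcs 274, Article 70. arXiv:2307.16066.
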